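# Multicategories model all connective spectra: a direct proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Johnson and Yau proved that multicategories have the same homotopy theory as connective spectra, by reducing to Thomason's theorem on permutative categories. We give a short proof that does not use Thomason's theorem. The simplices of a Γ-space form a multicategory, and Quillen's Theorem A shows that this construction inverts K-theory. Thomason's theorem follows as a corollary.

## 1. Introduction

All multicategories are small and symmetric. Let PermCat be the category of small permutative categories and strict maps. Consider

$$\mathrm{Multicat}\xrightarrow{\ F\ }\mathrm{PermCat}\xrightarrow{\ K\ }\mathrm{Sp}_{\ge0},$$

where $F$ is the free permutative category functor and $K$ is Segal's K-theory functor to connective symmetric spectra. The *stable equivalences* in PermCat and Multicat are the maps that $K$ and $KF$, respectively, send to stable equivalences. "Equivalence of homotopy theories" is meant in the sense of Rezk's classification diagrams [R], as in [JY].

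**Theorem** (Johnson–Yau [JY]). *The functor $KF$ is an equivalence of homotopy theories.*

### Previous proofs

The known proof is a chain of four equivalences:

$$\mathrm{Multicat}\simeq\mathrm{PermCat}\simeq\Gamma\text{-categories}\simeq\Gamma\text{-spaces}\simeq\mathrm{Sp}_{\ge0}.$$

Johnson and Yau prove the first by constructing the adjunction $F\dashv\mathrm{End}$ and a further adjoint to its counit. The last is Segal's theorem.

Most of the difficulty lies in the middle two, which amount to Thomason's theorem [T] as refined in [M, GJO]. The simplest proofs I know are Mandell's [M] and Arakawa's adaptation of it to relative categories [A]. They put a permutative structure on a Grothendieck construction and find its homotopy type by homotopy colimit arguments. They then reach spaces through double subdivision or the homotopy theory of relative categories. A related result for based multicategories is in [FK].

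### What is new

We compare multicategories with Γ-spaces in one step. Call a multicategory *weakly representable* if the category of operations out of each list of objects is contractible. By Theorem A, applying $F$ to such a multicategory does not change its underlying homotopy type.

Endomorphism multicategories are trivially weakly representable. The main observation is that the multicategory of simplices of a suitable Γ-space is too, because its categories of operations deform onto pullbacks of the Segal maps (Proposition 4).

This observation replaces the homotopical analysis in the first three links of the chain. The proof of the Theorem needs no adjunction $F\dashv\mathrm{End}$, homotopy colimit theorem, double subdivision or homotopy theory of Γ-categories.

The constructions have precedents. The indexing by partitions and the shape of the zigzag in Proposition 5 come from Mandell [M]. Elmendorf [E] observed that Mandell's functor is $F$ applied to a multicategory. Up to a choice of skeleton, our $GX$ is Elmendorf's multicategory for the opposite categories of simplices of $X$. The use of contractible objects over $X$ goes back to Thomason [T].

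### Results used

We identify categories with their nerves, so natural transformations give homotopies. "Contractible" means weakly contractible. Besides elementary homotopy theory, we use three classical results.

**(A) Quillen's Theorem A** [Q]. A functor $\iota\colon\mathcal A\to\mathcal B$ is a weak equivalence if every comma category $b\downarrow\iota$ is contractible.

**(B) The first vertex map** ([H, 18.9.3], with the order of vertices reversed). For a simplicial set $Z$, put $\mathrm{el}(Z)=(\Delta\downarrow Z)^{\mathrm{op}}$. The first vertex map $\mathrm{el}(Z)\to Z$ is a natural weak equivalence. If $Z$ is a category, it is the functor sending $x\colon[p]\to Z$ to $x(0)$.

**(C) Segal's theorem** ([S, 3.4], [BF, 5.8]; see [HSS, 4.2.5] for the passage to symmetric spectra). Evaluation on spheres, $X\mapsto X(\mathbb S)$, is an equivalence of homotopy theories from Γ-spaces to $\mathrm{Sp}_{\ge0}$. Here the stable equivalences of Γ-spaces are the maps sent to stable equivalences. They include the levelwise weak equivalences.

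We also use the usual criterion. Suppose two functors in opposite directions preserve stable equivalences, and both composites are joined to the identity by zigzags of natural stable equivalences. The zigzags give homotopies on each level of the classification diagrams, so both functors are equivalences of homotopy theories. We call such functors *homotopy inverse*.

## 2. Definitions and standard facts

**The functor $F$** [EM]. The objects of $FM$ are the finite lists $\mathbf x=(x_1,\dots,x_r)$ of objects of $M$. A morphism $\mathbf x\to(y_1,\dots,y_s)$ is a function $u\colon\{1,\dots,r\}\to\{1,\dots,s\}$ together with operations $\phi_j\colon(x_i)_{u(i)=j}\to y_j$. Composition comes from $M$, and $\oplus$ is concatenation.

For a permutative category $C$, the multicategory $\mathrm{End}\,C$ has the objects of $C$. Its operations $(c_1,\dots,c_r)\to c$ are the morphisms $\bigoplus c_i\to c$.

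Thus $M$ is the full submulticategory of $\mathrm{End}\,FM$ on the one-term lists. Write

$$\eta\colon M\to\mathrm{End}\,FM,\qquad \iota\colon M_1\to FM$$

for the inclusion and its underlying functor, where $M_1$ is the category of unary operations.

**Γ-spaces.** To keep categories small, we use only hereditarily finite sets. Let $\mathrm{Fin}$ be the category of these sets and functions. Let $\mathrm{Fin}_*$ be the category of these sets and partial functions $S\rightharpoonup T$, which is equivalent to finite pointed sets. Partitions may have empty parts, and $\emptyset$ also has the partition with no parts.

A *Γ-space* is a functor $X\colon\mathrm{Fin}_*\to\mathrm{sSet}$ with $X(\emptyset)=*$. For $A\subset S$, the partial identity $S\rightharpoonup A$ induces a restriction map $x\mapsto x|A$. Call $X$ *strongly special* if, for every partition $S=\bigsqcup S_i$, the Segal map $X(S)\to\prod X(S_i)$ is a trivial Kan fibration.

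**The functor $K$.** Let $P_S$ be the multicategory of subsets of $S$, with one operation $(I_1,\dots,I_r)\to I$ if the $I_k$ partition $I$, and none otherwise. Let $\mathcal LC(S)$ be the category of multifunctors $P_S\to\mathrm{End}\,C$ and multinatural transformations. An object consists of objects $c_I$ and compatible *structure maps* $\bigoplus c_{I_k}\to c_I$. Partial functions act by $(f_*c)_I=c_{f^{-1}I}$.

Segal's Γ-space $\mathcal KC\subset\mathcal LC$ consists of the full subcategories where all structure maps are invertible and the nullary one, $0\to c_\emptyset$, is an identity. Its value on a singleton is $C$. By definition, $KC=(\mathcal KC)(\mathbb S)$. The usual variants of $\mathcal K$ are naturally levelwise equivalent to this one [M, §3].

**Lemma 1.**

1. *Evaluation at singletons, $\mathrm{ev}\colon\mathcal LC(S)\to C^S$, is a weak equivalence. It restricts to an equivalence of categories $\mathcal KC(S)\to C^S$.*
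2. *$\mathcal KC$ is strongly special.*
3. *Every Γ-space has a natural stable equivalence $X\to QX$ with $QX$ strongly special.*

*Proof.* (1) Order $S$. The formula $\sigma(c)_I=\bigoplus_{s\in I}c_s$, with symmetries as structure maps, defines a section $\sigma\colon C^S\to\mathcal KC(S)$ of $\mathrm{ev}$. The structure maps give a natural transformation $\sigma\circ\mathrm{ev}\Rightarrow\mathrm{id}$ on $\mathcal LC(S)$, which is invertible on $\mathcal KC(S)$.

(2) By (1), each Segal map is an equivalence of categories. It is surjective on objects, since $(c^i)_i$ is the image of $I\mapsto\bigoplus_i c^i_{I\cap S_i}$. Hence its nerve is a trivial fibration.

(3) Put $\Gamma^S=\mathrm{Fin}_*(S,-)$. The Segal maps are induced by the inclusions $k\colon\bigvee\Gamma^{S_i}\to\prod\Gamma^{S_i}=\Gamma^S$. Apply the small object argument to the pushout products of these maps with $\partial\Delta^n_+\to\Delta^n_+$. This gives a natural relative cell complex $X\to QX$ with $QX$ strongly special.

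Evaluation on spheres preserves colimits, injections and smash products with pointed simplicial sets. It sends $k$ to the inclusion of a finite wedge of spectra in their product, which is a $\pi_*$-isomorphism. So it sends the pushout products, and hence $X\to QX$, to injective $\pi_*$-isomorphisms. These are stable equivalences. ∎

By (1), a map of permutative categories that is a weak equivalence is a stable equivalence.

## 3. Weakly representable multicategories

For a list $\mathbf x$ in $M$, the objects of $\mathbf x\downarrow\iota$ are the operations $\mathbf x\to y$. Its morphisms are the unary operations $y\to y'$ compatible with them. Thus $M$ is *weakly representable* if every $\mathbf x\downarrow\iota$ is contractible.

**Lemma 2.**

1. *If $M$ is weakly representable, then $\iota\colon M_1\to FM$ is a weak equivalence.*
2. *$\mathrm{End}\,C$ is weakly representable.*
3. *For every $M$, the map $\eta\colon M\to\mathrm{End}\,FM$ is a stable equivalence.*

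*Proof.* Part (1) is (A). For (2), the category $\mathbf c\downarrow\iota=(\bigoplus c_i)\downarrow C$ has an initial object.

For (3), compare the two functors $F\eta,\ \iota\colon FM\to F\,\mathrm{End}\,FM$. The identity of $\mathbf x$ defines a morphism

$$F\eta(\mathbf x)=((x_1),\dots,(x_r))\longrightarrow(\mathbf x)=\iota(\mathbf x).$$

This is natural: for $g\colon\mathbf x\to\mathbf y$, both composites $F\eta(\mathbf x)\to\iota(\mathbf y)$ are the operation given by $g$ itself. So $F\eta$ is homotopic to $\iota$, which is a weak equivalence by (1) and (2). ∎

## 4. The multicategory of simplices

For a small diagram $Y\colon\mathcal I\to\mathrm{sSet}$, let $\mathrm{el}(Y)=(\Delta\downarrow Y)^{\mathrm{op}}$. An object is an index $i$ with a simplex $x\colon\Delta^p\to Y(i)$. A morphism from $x$ to $y\colon\Delta^q\to Y(j)$ is a pair

$$(f\colon j\to i,\ \ \theta\colon\Delta^q\to\Delta^p)\qquad\text{with}\qquad f_*y=x\theta .$$

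**Lemma 3.** *If $t$ is terminal in $\mathcal I$, then the inclusion $\mathrm{el}(Y(t))\subset\mathrm{el}(Y)$ and the pushforward $\pi\colon\mathrm{el}(Y)\to\mathrm{el}(Y(t))$ are weak equivalences.*

*Proof.* The functor $\pi$ is a retraction, and the pairs $(i\to t,\mathrm{id})$ give natural morphisms $\pi x\to x$. ∎

**Definition.** For a Γ-space $X$, the multicategory $GX$ has the objects of $\mathrm{el}(X)$. Given $x_i\colon\Delta^{p_i}\to X(S_i)$ and $y\colon\Delta^q\to X(T)$, an operation $(x_1,\dots,x_r)\to y$ is a family of morphisms

$$(f_i,\theta_i)\colon x_i\to y\quad\text{in }\mathrm{el}(X)$$

such that the domains of the $f_i\colon T\rightharpoonup S_i$ partition $T$.

Operations are composed in $\mathrm{el}(X)$, and permutations reindex the family. Composites are again operations because preimages of partitions are partitions. The multicategory axioms follow from the category axioms of $\mathrm{el}(X)$, and $GX$ is functorial in $X$.

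The unary operations are the morphisms with $f$ total, so $(GX)_1=\mathrm{el}(X|_{\mathrm{Fin}})$. Every singleton is terminal in $\mathrm{Fin}$, so Lemma 3 gives a weak equivalence

$$\mathrm{el}(X(\{s\}))\xrightarrow{\ \sim\ }(GX)_1. \tag{$*$}$$

**Proposition 4.** *If $X$ is strongly special, then $GX$ is weakly representable.*

*Proof.* Fix $x_i\colon\Delta^{p_i}\to X(S_i)$ for $1\le i\le r$, where $r\ge0$, and put $S=\coprod S_i$. A family of maps $T\rightharpoonup S_i$ whose domains partition $T$ is the same as a function $T\to S$. So an operation out of $\mathbf x$ is a function $T\to S$ together with a simplex of

$$Y(T)=X(T)\times_{\prod X(S_i)}\prod\Delta^{p_i}.$$

The morphisms correspond as well, so $\mathbf x\downarrow\iota=\mathrm{el}(Y)$ for this diagram $Y\colon\mathrm{Fin}/S\to\mathrm{sSet}$. By Lemma 3 and (B), $\mathrm{el}(Y)$ is weakly equivalent to $Y(S)$. The projection $Y(S)\to\prod\Delta^{p_i}$ is a pullback of a Segal map, hence a trivial fibration. So $Y(S)$ is contractible. ∎

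## 5. The two composites

**Proposition 5.** *For strongly special $X$, there is a natural zigzag of levelwise weak equivalences of Γ-spaces between $X$ and $\mathcal KFGX$.*

*Proof.* For a finite set $R$, put

$$WX(R)=\mathrm{el}\big(\mathrm{Fin}_*/R\to\mathrm{Fin}_*\xrightarrow{X}\mathrm{sSet}\big).$$

Its objects are pairs $(x,\phi)$, with $x$ a simplex of some $X(S)$ and $\phi\colon S\rightharpoonup R$. It is functorial in $R$ by postcomposition. We construct levelwise weak equivalences

$$X\xleftarrow{\ a\ }WX\xrightarrow{\ b\ }\mathcal LFGX\hookleftarrow\mathcal KFGX,$$

all natural in $X$.

The inclusion is a levelwise weak equivalence by Lemma 1(1). The map $a$ is $(x,\phi)\mapsto\phi_*x$ followed by the first vertex map. It is a levelwise weak equivalence by Lemma 3 and (B).

To define $b$, send $(x,\phi)$ to the multifunctor

$$P_R\to GX,\qquad I\mapsto x|\phi^{-1}I,$$

followed by $\eta$. A partition of $I$ goes to the operation formed by the partial identities $\phi^{-1}I\rightharpoonup\phi^{-1}I_k$, with every $\theta_k=\mathrm{id}$.

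A morphism $(f,\theta)\colon(x,\phi)\to(y,\phi f)$ goes to the transformation whose component at $I$ consists of the total function $f\colon f^{-1}\phi^{-1}I\to\phi^{-1}I$ and $\theta$. This is multinatural because, for $B\subset A\subset S$, the composites

$$f^{-1}A\to A\rightharpoonup B\qquad\text{and}\qquad f^{-1}A\rightharpoonup f^{-1}B\to B$$

agree. The functor $b$ is strictly natural in $R$ because $(\psi\phi)^{-1}I=\phi^{-1}\psi^{-1}I$.

On the subcategory $\mathrm{el}(X(R))\subset WX(R)$ where $\phi=\mathrm{id}$, the functor $\mathrm{ev}\circ b$ is the composite

$$\mathrm{el}(X(R))\to\prod_{s\in R}\mathrm{el}(X(\{s\}))\to\prod_{s\in R}(GX)_1\xrightarrow{\ \iota\ }\prod_{s\in R}FGX .$$

The first map is a weak equivalence by (B) and the Segal condition. The second is one by $(*)$, and the third by Proposition 4 and Lemma 2(1). By Lemmas 3 and 1(1), $b$ is therefore a levelwise weak equivalence.

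Finally, the two middle terms have contractible values at $\emptyset$, rather than points. Replace each term $Z$ by the Γ-space $Z/Z(\emptyset)$. Since $\emptyset$ is a zero object of $\mathrm{Fin}_*$, the maps $Z(\emptyset)\to Z(R)$ are injective and natural in $R$. So the quotient maps are levelwise weak equivalences, and they are isomorphisms for the two outer terms. ∎

**Proposition 6.** *For a permutative category $C$, there is a natural stable equivalence $e\colon G\mathcal KC\to\mathrm{End}\,C$.*

*Proof.* An object of $G\mathcal KC$ is a functor $x\colon[p]\to\mathcal KC(S)$. Put $e(x)=x(0)_S$.

Let $\alpha=(f_i,\theta_i)_i\colon(x_i)_i\to y$ be an operation, with $y\colon[q]\to\mathcal KC(T)$, and let $T_i$ be the domain of $f_i$. For $k\in[q]$, define

$$\alpha_k\colon\ \bigoplus_i x_i(0)_{S_i}\longrightarrow\bigoplus_i x_i(\theta_ik)_{S_i}=\bigoplus_i y(k)_{T_i}\longrightarrow y(k)_T .$$

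The first arrow comes from $0\le\theta_ik$, and the second is a structure map. Put $e(\alpha)=\alpha_0$. This preserves identities and permutations, and it is natural in $C$.

For composition, note that $\alpha_k$ is $\alpha_0$ followed by $y(0)_T\to y(k)_T$, because $y(0)\to y(k)$ commutes with structure maps. Now take operations $\beta=(g_j,\lambda_j)_j\colon(y_j)_j\to z$ and $\alpha^j\colon\mathbf x^j\to y_j$. By the preceding observation, $e(\beta)\circ\bigoplus_j e(\alpha^j)$ is $\bigoplus_j\alpha^j_{\lambda_j0}$ followed by a structure map of $z(0)$.

Since $y_j(\lambda_j0)=(g_j)_*z(0)$, the structure map occurring in $\alpha^j_{\lambda_j0}$ is also one of $z(0)$. These structure maps compose to the one for the refined partition, so the composite is $e(\beta\circ(\alpha^j)_j)$. Hence $e$ is a multifunctor.

On $\mathrm{el}(\mathcal KC(\{1\}))=\mathrm{el}(C)$, the map $e$ is the first vertex functor. By (B) and $(*)$, the underlying functor $e_1\colon(G\mathcal KC)_1\to C$ is a weak equivalence.

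The source of $e$ is weakly representable by Lemma 1(2) and Proposition 4, and the target by Lemma 2(2). Since $Fe\circ\iota=\iota\circ e_1$, Lemma 2(1) shows that $Fe$ is a weak equivalence. ∎

## 6. Proof of the Theorem

The functor $KF$ factors as

$$\mathrm{Multicat}\xrightarrow{\ \mathcal KF\ }\{\text{strongly special }\Gamma\text{-spaces}\}\subset\{\Gamma\text{-spaces}\}\longrightarrow\mathrm{Sp}_{\ge0}.$$

The last functor is an equivalence of homotopy theories by (C). The inclusion has homotopy inverse $Q$ by Lemma 1(3).

The functor $\mathcal KF$ preserves and reflects stable equivalences by definition. Proposition 5 joins $\mathcal KF\circ G$ to the identity, so $G$ also preserves stable equivalences. Proposition 6 and Lemma 2(3) give natural stable equivalences

$$G\mathcal KFM\xrightarrow{\ e\ }\mathrm{End}\,FM\xleftarrow{\ \eta\ }M .$$

So $G$ is homotopy inverse to $\mathcal KF$. ∎

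We also recover the comparison in [JY, §7] and Thomason's theorem.

**Corollary.** *The functors $F$ and $\mathrm{End}$ are homotopy inverse, and $K\colon\mathrm{PermCat}\to\mathrm{Sp}_{\ge0}$ is an equivalence of homotopy theories.*

*Proof.* Only here do we use the natural strict map $\varepsilon\colon F\,\mathrm{End}\,C\to C$ that adds up a list, which is the counit of $F\dashv\mathrm{End}$ [EM, Theorem 4.2]. It satisfies $\varepsilon\iota=\mathrm{id}$, so it is a weak equivalence by Lemma 2. Hence $\mathrm{End}$ preserves stable equivalences, and $\eta$ and $\varepsilon$ make it homotopy inverse to $F$. Since $F$ and $KF$ are equivalences of homotopy theories, so is $K$. ∎

## References

[A] K. Arakawa, *Monoidal relative categories model monoidal ∞-categories*, arXiv:2504.20606.

[BF] A. K. Bousfield and E. M. Friedlander, *Homotopy theory of Γ-spaces, spectra, and bisimplicial sets*, Lecture Notes in Math. 658 (1978), 80–130.

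[E] A. D. Elmendorf, *Multiplicativity in Mandell's inverse K-theory*, arXiv:2110.07512.

[EM] A. D. Elmendorf and M. A. Mandell, *Permutative categories, multicategories and algebraic K-theory*, Algebr. Geom. Topol. 9 (2009), 2391–2441.

[FK] D. Fuentes-Keuthan, *Modelling connective spectra via multicategories*, arXiv:1909.11148.

[GJO] N. Gurski, N. Johnson and A. M. Osorno, *K-theory for 2-categories*, Adv. Math. 322 (2017), 378–472.

[H] P. S. Hirschhorn, *Model Categories and Their Localizations*, Amer. Math. Soc., 2003.

[HSS] M. Hovey, B. Shipley and J. Smith, *Symmetric spectra*, J. Amer. Math. Soc. 13 (2000), 149–208.

[JY] N. Johnson and D. Yau, *Multicategories model all connective spectra*, arXiv:2111.08653.

[M] M. A. Mandell, *An inverse K-theory functor*, Doc. Math. 15 (2010), 765–791.

[Q] D. Quillen, *Higher algebraic K-theory I*, Lecture Notes in Math. 341 (1973), 85–147.

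[R] C. Rezk, *A model for the homotopy theory of homotopy theory*, Trans. Amer. Math. Soc. 353 (2001), 973–1007.

[S] G. Segal, *Categories and cohomology theories*, Topology 13 (1974), 293–312.

[T] R. W. Thomason, *Symmetric monoidal categories model all connective spectra*, Theory Appl. Categ. 1 (1995), 78–118.
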